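\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Invisible singularities of fourfolds and 1-forms without zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The counterexample of Corr\^ea, Koll\'ar, Schreieder and Wang to Kotschick's conjecture is a fivefold that is birational to a product and whose Albanese fibers have canonical singularities along smooth curves. We prove that no fourfold has these properties. The reason is that, in dimension four, such topologically invisible singularities prevent the generic fiber from being ruled.
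\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A compact K\"ahler manifold with a holomorphic 1-form without zeros fibers smoothly over the circle. Kotschick \cite{Kot22} asked whether the converse holds, and for projective threefolds it does \cite{Sch21,HS21}. Following Popa and Schnell \cite{PS14}, the holomorphic condition is now well understood. In Kodaira codimension one it forces a finite \'etale cover to be birational to a product in the projective case \cite{Hao22}, and bimeromorphic to an elliptic fiber bundle in the K\"ahler case \cite{Pie25}. See \cite{Pie26} for other Kodaira dimensions. The topological condition turned out to be strictly weaker.

\begin{theorem}[{\cite[Thm.~1, Rem.~2, Cor.~3]{CKSW1}}]\label{thm:CKSW}
There are a smooth projective fivefold $Y$ and a homotopy fiber bundle $g\colon Y\to\PP^1$ that is not smooth. It is birational to the projection $\PP^4\times\PP^1\to\PP^1$, and near each critical point it has the form $x_1^2+x_2^2+x_3^2+x_4^3$. Its base change to a suitable elliptic curve fibers over the circle, but has no holomorphic 1-form without zeros.
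\end{theorem}

This also disproves a conjecture of Fern\'andez de Bobadilla and Koll\'ar \cite{FK12}. There is no such morphism in dimension at most three, and dimension four is left open in \cite{CKSW1}. We study that dimension for the following class of singularities.

\begin{definition}\label{def:admissible}
Let $f\colon X\to B$ be a morphism from a smooth fourfold to a smooth curve. A fiber of $f$ is \emph{admissible} if it has canonical singularities and each connected component of its reduced singular locus satisfies one of the following conditions: it is smooth, or the Hessian of $f$ has rank at least two at each of its points.
\end{definition}

The second condition says that the singularities are of type $cA$. It puts no restriction on the shape of the singular locus. Our main result is the following; Theorem~\ref{thm:precise} is a sharper version.

\begin{theorem}\label{thm:main}
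Let $f\colon X\to B$ be a projective morphism with connected admissible fibers from a smooth fourfold onto a smooth curve. Assume that $f$ is a homotopy fiber bundle and that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $f$ is birationally isotrivial;
\item the geometric generic fiber is ruled, for instance rational;
\item $K_X$ or $-K_X$ is big on the generic fiber.
\end{enumerate}
Then $f$ is smooth.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be a smooth projective fourfold with $b_1(X)=2$ whose Albanese morphism $X\to E$ has admissible fibers. Assume that $X$ is birational to a product $W\times E$, or that the Albanese morphism satisfies (ii) or (iii). Then $X$ fibers smoothly over the circle if and only if it carries a holomorphic 1-form without zeros.
\end{corollary}

In particular, five is the least dimension of an example with the properties listed in Theorem~\ref{thm:CKSW}.

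\begin{remark}
These results fall short of deciding Kotschick's conjecture in dimension four. They do not treat non-admissible fibers. Nor do they treat birationally varying families whose generic fiber satisfies neither (ii) nor (iii).
\end{remark}

\subsection{Outline of the argument}
As in \cite{CKSW1}, the topological hypothesis says that the complex of vanishing cycles has no integral cohomology. In Section~\ref{sec:local} we deduce that each component of the critical locus is an elliptic curve $C$, along which $f$ has constant transversal type $A_{2j}$, $D_4$, $E_6$ or $E_8$. The transversal Milnor fibers then form an algebraic bundle $M\to C$ of rational surfaces.

The main point is that the threefold $M$ is never ruled (Section~\ref{sec:ruled}). The vanishing of cohomology forces the monodromy along $C$ to be large. As a result, the generic fiber of $M\to C$ is birational to a minimal surface with $K^2\leq4$, and such a surface is irrational over $\C(C)$.

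After a base change and a weighted blow-up, $M$ appears as a component of the special fiber. Matsusaka's theorem then shows that the generic fiber of $f$ is not ruled. The use of Matsusaka's theorem to detect irrationality is due to Koll\'ar \cite{Kol95}, and extracting such a component from a singularity is in the spirit of \cite{KT19,NS19}. The argument breaks down in dimension five, because a quadratic form in three variables over $\C(C)$ is always isotropic.

\subsection{Conventions and notation}
Varieties and morphisms are algebraic over $\C$, and sheaves are taken in the analytic topology. We write $X_b=f^{-1}(b)$ and $X_U=f^{-1}(U)$. A proper map $f\colon X\to B$ is a \emph{homotopy fiber bundle} if $B$ is covered by open sets $U$ such that $X_b\hookrightarrow X_U$ is a homotopy equivalence for all $b\in U$. It is a \emph{$\Z$-homology fiber bundle} if all $R^if_*\Z$ are local systems. It is \emph{birationally isotrivial with model $W$}, where $W$ is smooth and projective, if $X\times_BB'$ is birational over $B'$ to $W\times B'$ for some finite cover $B'\to B$. A variety is \emph{ruled} if it is birational to a product with $\PP^1$.

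\section{Preliminaries}
\subsection{Vanishing cycles}
We refer to \cite{Dim04} for the following facts. Let $f\colon X\to B$ be a proper map from a smooth fourfold to a curve. Fix $b\in B$ and a local coordinate $t$ centered at $b$, and identify $f$ with $t\circ f$ near $X_b$.

The complex $\Phi$ of vanishing cycles is supported on the critical locus $Z\subset X_b$. Its stalk at $x$ is the reduced integral cohomology of the Milnor fiber $F_x$, and $\Phi_\Q[3]$ is perverse. The monodromy $T$ acts on $\Phi$, and $\Phi_\C$ is the direct sum of its generalized eigencomplexes $\Phi_\lambda$. For a small disc $U\ni b$ and $b'\in U\setminus\{b\}$ there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^k(X_U,\Z)\to H^k(X_{b'},\Z)\to\mathbb{H}^k(Z,\Phi)\to\cdots.
\end{equation}
Hence, if $f$ is a $\Z$-homology fiber bundle, then
\begin{equation}\label{eq:acyclic}
\mathbb{H}^*(C,\Phi)=0\quad\text{for every connected component }C\subset Z.
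\end{equation}
The same vanishing then holds with coefficients in any field, and for each $\Phi_\lambda$.

\begin{theorem}[\cite{AC73}]\label{thm:acampo}
At a critical point $x$, the Lefschetz number of $T$ on $H^*(F_x,\Q)$ is zero.
\end{theorem}

\subsection{Ruledness and rationality}
\begin{theorem}[{Matsusaka, Abhyankar; \cite[IV.1.6, VI.1.2]{Kol96}}]\label{thm:matsusaka}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $Y\to B$ be a proper surjective morphism from a normal variety to a smooth curve. If the generic fiber is ruled over $\C(B)$, then every component of every fiber is ruled.
\item Every exceptional divisor of a proper birational morphism from a normal variety to a smooth variety is ruled.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Thm.~4]{Isk79}, \cite[\S4]{Isk96}}]\label{thm:isk}
Over a field $K$ of characteristic zero, the following surfaces $S$ are not $K$-rational:
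\begin{enumerate}[label=(\roman*)]
\item del Pezzo surfaces of Picard rank one with $K_S^2\leq4$;
\item relatively minimal conic bundles over $\PP^1_K$ with $K_S^2\leq4$ and $K_S^2\neq3$.
\end{enumerate}
\end{theorem}

\section{The structure of invisible singularities}\label{sec:local}
In this section and the next, $f\colon X\to B$ is a projective $\Z$-homology fiber bundle with connected fibers from a smooth fourfold to a smooth curve. We fix an admissible singular fiber $X_b$ and a connected component $C$ of its reduced singular locus. As $X_b$ is normal, $\dim C\leq1$. An isolated critical point has positive Milnor number, so \eqref{eq:acyclic} gives $\dim C=1$.

\subsection{The local form}
\begin{lemma}\label{lem:elliptic}
The curve $C$ is smooth of genus one.
\end{lemma}
\begin{proof}
Suppose first that the Hessian has rank at least two along $C$. Near $x\in C$ we can write $f=uv+h(y,z)$, where $h\neq0$ because $X_b$ is normal. By the Thom--Sebastiani theorem, $\Phi_x$ is the reduced cohomology of the Milnor fiber of $h$, shifted by two, with the same monodromy.

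The eigenvalue $1$ occurs there exactly when $\{h=0\}$ has at least two branches. This happens at only finitely many points of $C$. A nonzero complex with finite support has nonzero hypercohomology, so \eqref{eq:acyclic} for $\Phi_1$ shows that it happens nowhere. Thus $h=h_0^m$ with $h_0$ irreducible at each point, and $m\geq2$ is constant along $C$.

If $h_0$ is smooth, all eigenvalues on $\Phi_x$ are $m$-th roots of unity. If $h_0$ is singular, the Milnor fiber of $h$ consists of $m$ cyclically permuted copies of that of $h_0$. The monodromy of $h_0$ on $H^1\neq0$ has no eigenvalue $1$, so $\Phi_x$ has an eigenvalue $\lambda$ with $\lambda^m\neq1$. Then $\Phi_\lambda|_C$ is nonzero with finite support, again contradicting \eqref{eq:acyclic}. Hence $h_0$ is smooth everywhere, and so is $C$.

Thus $C$ is smooth in both cases of Definition~\ref{def:admissible}. By Theorem~\ref{thm:acampo}, the alternating trace of $T$ on every stalk of $\Phi|_C$ is $-1$. Its alternating trace on $\mathbb{H}^*(C,\Phi_\Q)=0$ is therefore $-\chi(C)$, and so $\chi(C)=0$.
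\end{proof}

\begin{lemma}\label{lem:ADE}
There is a simple surface singularity $g(x_1,x_2,x_3)$ such that $f=g(x_1,x_2,x_3)$ in suitable analytic coordinates $(x_1,x_2,x_3,\zeta)$ near every point of $C$.
\end{lemma}
\begin{proof}
On an elliptic curve, a simple perverse sheaf has nonnegative Euler characteristic, with equality only for shifted local systems. By \eqref{eq:acyclic}, all composition factors of $\Phi_\Q[3]|_C$ are shifted local systems. Hence $\Phi_\Q|_C$ is a local system placed in degree two. So at every $x\in C$ we have $b_3(F_x)=0$ and $b_2(F_x)=\mu$, the generic transversal Milnor number.

Let $\zeta$ be a general local coordinate at $x$, and let $\lambda^0,\lambda^1$ be the L\^e numbers of $f$ with respect to $\zeta$. They satisfy
\[
b_3(F_x)-b_2(F_x)=\lambda^0-\lambda^1,
\]
see \cite[Thm.~3.3]{Mas95}. Since $C$ is smooth, $\lambda^1=\mu$. Therefore $\lambda^0=0$, which means that the polar curve of $(f,\zeta)$ is empty near $x$. So the only critical point of $f|_{\zeta=c}$ near $x$ lies on $C$, and the functions $f|_{\zeta=c}$ form a $\mu$-constant family.

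As $X_b$ is canonical, the general member of this family is a Du Val singularity \cite[Cor.~1.14]{Rei80}. The spectrum is constant in $\mu$-constant families \cite{Var82}, and it determines the geometric genus \cite{Sai83}. So the special member is a rational hypersurface singularity as well, and hence is simple. In the miniversal unfolding of a simple singularity, the $\mu$-constant stratum with critical value zero is a point \cite{AGV85}. The family is therefore trivial up to right equivalence. The type is constant since $C$ is connected.
\end{proof}

It follows that $\Phi|_C=V[-2]$ for a local system $V$ of free abelian groups, whose stalk is $H^2$ of the Milnor fiber of $g$. By \eqref{eq:acyclic},
\begin{equation}\label{eq:V}
H^*(C,V)=0.
\end{equation}

\begin{lemma}\label{lem:list}
We may take $g$ to be one of the polynomials
\[
x_1^2+x_2^2+y^m\ \ (m\geq3\text{ odd}),\qquad x^2+y^3+z^3,\qquad x^2+y^3+z^4,\qquad x^2+y^3+z^5.
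\]
These are the types $A_{m-1}$, $D_4$, $E_6$ and $E_8$.
\end{lemma}
\begin{proof}
The dual $L$ of $V$ is a local system of root lattices, and $H^*(C,L)=0$ by Poincar\'e duality. The intersection form embeds $L$ in $V$, so the local system $V/L$ of discriminant groups has no nonzero section. The Weyl group acts trivially on the discriminant group. Hence the monodromy on $V/L$ factors through the automorphisms of the Dynkin diagram.

For $A_k$ with $k$ odd, for $D_k$ with $k\geq5$ and for $E_7$, this group has order at most two, while the discriminant group has even order. A $2$-group acting on a finite abelian group of even order has a nonzero fixed vector. These types are therefore excluded.
\end{proof}

\subsection{The Milnor bundle}
Write $g=\sum x_i^{a_i}$ and give $x_i$ the weight $w_i=1/a_i$. Let $I_\rho$ be the ideal generated by the monomials of weight at least $\rho$.

\begin{lemma}\label{lem:filtration}
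An automorphism $\psi$ of the germ $(\C^3,0)$ with $g\circ\psi=g$ preserves each $I_\rho$.
\end{lemma}
\begin{proof}
We must show that $\psi^*x_i\in I_{w_i}$. This is clear for the variables of least weight. If $a_i=2$, then $x_i$ lies in the Jacobian ideal of $g$. This ideal is preserved by $\psi$ and is contained in $I_{1/2}$.

There remains the variable $y$ in $g=x^2+y^3+z^a$ with $a=4,5$. Here $I_{1/3}=(x,y,z^2)$, so $\psi^*y\equiv\alpha z$ modulo $I_{1/3}$ for some $\alpha\in\C$. Both $(\psi^*x)^2$ and $(\psi^*z)^a$ lie in $I_1$, and hence so does $(\psi^*y)^3$. As $z^3\notin I_1$, we get $\alpha=0$.
\end{proof}

The initial part of such a $\psi$ lies in the group $G$ of weighted homogeneous automorphisms of $\C^3$ that preserve $g$. Comparing coefficients gives
\[
\begin{array}{c|c|c|c}
A_{m-1}&D_4&E_6&E_8\\ \hline
\mathrm{O}(2)\times\mu_m&\mu_2\times(\mu_3^2\rtimes\Z/2)&\mu_2\times\mu_3\times\mu_4&\mu_2\times\mu_3\times\mu_5
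\end{array}
\]
and in each case $G$ acts linearly. The only possible nonlinear term is $x\mapsto\alpha x+\gamma z^2$ for $E_6$, and the coefficient of $xz^2$ forces $\gamma=0$.

\begin{construction}\label{con:M}
Cover $C$ by charts as in Lemma~\ref{lem:ADE}. For fixed $\zeta$, the first three components of a coordinate change form an automorphism as in Lemma~\ref{lem:filtration}. Hence the ideals $I_\rho$ glue to ideal sheaves on $X$, and the initial parts of the coordinate changes define a principal $G$-bundle $P$ on $C$. By GAGA these objects are algebraic. Put $F=\{g=1\}\subset\C^3$. We call the threefold
\[
M=P\times^GF\longrightarrow C
\]
the \emph{Milnor bundle}, and we denote by $H\subset\pi_0(G)$ the image of $\pi_1(C)$. It is a finite abelian group.
\end{construction}

Conjugation by weighted dilations connects each $\psi$ to its initial part through automorphisms that preserve $g$. Thus $V$ is the local system associated with the action of $H$ on $V_0=H^2(F,\Z)$. We write $H=H_2\times H_{\mathrm{odd}}$ for the decomposition into the $2$-part and the odd part.

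\begin{lemma}\label{lem:H}
The group $H_{\mathrm{odd}}$ has no nonzero invariant in $V_0\otimes\Q$. In type $A_{m-1}$ we have $H=\pi_0(G)=\{\pm1\}\times\mu_m$. In type $D_4$, the group $H$ contains an element $(\alpha,\beta)\in\mu_3^2$ with $\alpha\neq\beta$.
\end{lemma}
\begin{proof}
A primitive $H_{\mathrm{odd}}$-invariant vector gives $(V_0/2V_0)^{H_{\mathrm{odd}}}\neq0$. The $2$-group $H_2$ fixes a nonzero vector of this space. Hence $H^0(C,V/2V)\neq0$, contrary to \eqref{eq:V}.

In type $A_{m-1}$, the Thom--Sebastiani theorem gives $V_0\cong\det\otimes(\Z[\mu_m]/\Z)$, where $\det$ is the determinant character of $\mathrm{O}(2)$. The first assertion shows that $H_{\mathrm{odd}}$ is transitive on $\mu_m$, so $H_{\mathrm{odd}}=\mu_m$. If $H_2$ were trivial, then $H^2(C,V)$ would be the group of coinvariants $\Z/m\neq0$.

In type $D_4$ we have $H_{\mathrm{odd}}\subset\mu_3^2$. The element $(\alpha,\beta)$ has the eigenvalues $\alpha^i\beta^j$, $i,j\in\{1,2\}$, on $V_0\otimes\C$. The diagonal subgroup therefore has invariants, and cannot contain $H_{\mathrm{odd}}$.
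\end{proof}

\begin{lemma}\label{lem:normal}
The normal bundle $N$ of $C$ in $X$ is semistable of degree zero. In particular, $K_X\cdot C=0$.
\end{lemma}
\begin{proof}
The ideals $I_\rho$ induce a filtration of $N^\vee$. Its graded pieces are the bundles associated with $P$ and the spaces of coordinates of a given weight. It suffices to treat these pieces, and we may pass to a finite \'etale cover of $C$.

All of them have finite structure group, except for the orthogonal bundle of rank two in type $A_{m-1}$. By Lemma~\ref{lem:H}, its isotropic lines define a connected \'etale double cover of $C$. On this cover the bundle splits as $\mathcal{M}\oplus\mathcal{M}^{-1}$, and the covering involution exchanges the summands. Hence $\deg\mathcal{M}=0$. The last assertion is the adjunction formula.
\end{proof}

\section{The Milnor bundle is not ruled}\label{sec:ruled}
Put $K=\C(C)$, and let $M_K$ be the generic fiber of $M\to C$.

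\begin{proposition}\label{prop:irrational}
The surface $M_K$ is geometrically rational, but not $K$-rational.
\end{proposition}
\begin{proof}
\emph{Type $A_{m-1}$.} The surface $M_K$ has an equation
\[
q(x_1,x_2)=1-\lambda y^m,
\]
where $q$ is a nondegenerate binary quadratic form over $K$ and $\lambda\in K^*$. By Lemma~\ref{lem:H}, the discriminant $\eta$ of $q$ is not a square in $K$, and $1-\lambda y^m$ is irreducible.

Projection to $y$ is a conic fibration. Its generic fiber corresponds to the quaternion algebra $(\eta,c(1-\lambda y^m))$ over $K(y)$, where $c\in K^*$ is a value of $q$. This algebra is unramified outside $\infty$ and the closed point $\{\lambda y^m=1\}$ of degree $m$. At both points its residue is $\eta$, and this residue is nontrivial because $m$ is odd. So a relatively minimal model $S$ has exactly $m+1$ singular geometric fibers. Then $K_S^2=7-m$ is even and at most $4$, and Theorem~\ref{thm:isk}(ii) applies.

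\emph{Types $D_4$, $E_6$, $E_8$.} The surface $F$ is the open subset $\{w\neq0\}$ of a smooth del Pezzo surface $\overline F$:
\[
\begin{array}{c|l|c|l}
&\quad\overline F&\text{degree}&\quad\{w=0\}\\ \hline
D_4&x^2w+y^3+z^3=w^3\ \text{ in }\PP^3&3&\text{three lines}\\
E_6&x^2+y^3w+z^4=w^4\ \text{ in }\PP(2,1,1,1)&2&\text{two }(-1)\text{-curves}\\
E_8&x^2+y^3+z^5w=w^6\ \text{ in }\PP(3,2,1,1)&1&\text{irreducible}
\end{array}
\]
The finite group $G$ acts on $\overline F$, fixing the coordinate $w$. Let $S$ be the generic fiber of $P\times^G\overline F\to C$. It is a del Pezzo surface over $K$ that contains $M_K$, and
\[
\operatorname{Pic}(S)\otimes\Q=H^2(\overline F,\Q)^H.
\]
By Lemma~\ref{lem:H}, an invariant class restricts to zero on $F$. It is thus a combination of the components of $\{w=0\}$. So the Picard rank of $S$ is at most the number of $H$-orbits of these components.

For $E_8$ there is one orbit. The same is true for $D_4$, since the element $(\alpha,\beta)$ of Lemma~\ref{lem:H} permutes the lines $\{w=y^3+z^3=0\}$ cyclically. For $E_6$ there is either one orbit, or each of the two $(-1)$-curves is defined over $K$. In the latter case, contracting one of them gives a cubic surface of Picard rank one. In all cases Theorem~\ref{thm:isk}(i) applies.
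\end{proof}

\begin{corollary}\label{cor:notruled}
The threefold $M$ is not ruled.
\end{corollary}
\begin{proof}
Suppose that $M$ is birational to $S\times\PP^1$ for a smooth projective surface $S$. Since $C$ has genus one, the induced map $S\times\PP^1\dashrightarrow C$ factors through a morphism $S\to C$. So $M_K$ is $K$-birational to $S_K\times\PP^1$, where $S_K$ is the generic fiber of $S\to C$. As $M_K$ is geometrically rational, $S_K$ is a conic. By Tsen's theorem $S_K\cong\PP^1_K$, which contradicts Proposition~\ref{prop:irrational}.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $B'\to B$ be a finite cover by a smooth curve, and let $b'$ be a point over $b$ whose ramification index $e$ is divisible by $a_1a_2a_3$. Shrink $B'$ around $b'$ and put $X'=X\times_BB'$.
\begin{enumerate}[label=(\roman*)]
\item The fourfold $X'$ has canonical singularities.
\item There is a projective birational morphism $\nu\colon\widetilde X\to X'$, with $\widetilde X$ normal, such that $M$ is an open subset of a component of $\widetilde X_{b'}$. Moreover, $\nu|_M$ is the projection $M\to C\subset X'_{b'}=X_b$.
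\end{enumerate}
\end{lemma}
\begin{proof}
Choose a coordinate $s$ at $b'$ with $t=s^e$. Lemma~\ref{lem:ADE} applies to every component of the singular locus of $X_b$. Near such a component, $X'$ is the product of a disc and the compound Du Val singularity $\{g(x)=s^e\}$ for the corresponding $g$. Elsewhere it is smooth. This proves (i).

Give $x_i$ the weight $ew_i$ and $s$ the weight $1$. By Lemma~\ref{lem:filtration}, the resulting filtration along $C$ is independent of the chart. Let $\widetilde X$ be the normalization of the weighted blow-up that it defines. On the open subset where $x_i=s^{ew_i}x_i'$, the blow-up is the smooth variety $\{g(x')=1\}$, with further coordinates $s$ and $\zeta$. The divisors $\{s=0\}$ in these charts are glued by the initial parts of the coordinate changes. They therefore form $M$.
\end{proof}

\section{Proof of the Main Result}
\begin{theorem}\label{thm:precise}
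Let $f\colon X\to B$ be a projective $\Z$-homology fiber bundle with connected fibers from a smooth fourfold onto a smooth curve. Suppose that $X_b$ is an admissible singular fiber, and let $C$ be a connected component of its singular locus. Then $C$ is an elliptic curve, $f$ has constant transversal type $A_{2j}$, $D_4$, $E_6$ or $E_8$ along $C$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is birationally isotrivial with model $W$, then $W$ is birational to the Milnor bundle $M$. In this case $b_1(W)=2$, there is a morphism $X_b\to C$ that is the identity on $C$, and $f$ is not a homotopy fiber bundle.
\item The geometric generic fiber of $f$ is not ruled.
\item Neither $K_X$ nor $-K_X$ is big on the generic fiber.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions are Lemmas~\ref{lem:elliptic}, \ref{lem:ADE} and \ref{lem:list}.

(i) Choose $B'\to B$ as in Lemma~\ref{lem:blowup} such that $X'$ is birational over $B'$ to $W\times B'$. Let $Y$ be the normalized graph of $\widetilde X\dashrightarrow W\times B'$. By Corollary~\ref{cor:notruled} and Theorem~\ref{thm:matsusaka}(ii), the strict transform of $M$ in $Y$ is not exceptional over $W\times B'$. It lies over $b'$, so it maps birationally onto $W\times\{b'\}$. Thus $W$ is birational to $M$. The projection $M\to C$ induces a morphism $W\to C$ with rational general fiber, and hence $b_1(W)=2$.

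Consider the rational map
\[
r\colon X'\dashrightarrow W\times B'\longrightarrow W\longrightarrow C.
\]
Since $X'$ has canonical singularities and $C$ contains no rational curve, $r$ is a morphism \cite[Cor.~1.7]{HM07}. By construction, $r\circ\nu$ restricts on $M$ to the projection $M\to C$. By Lemma~\ref{lem:blowup}(ii), this means that $r|_C$ is the identity.

Let $C'\to C$ be the \'etale cover with group $H$, and pull it back along $r\colon X_b\to C$. For a small disc $U\ni b$, the fiber $X_b$ is a deformation retract of $X_U$. So the pulled back cover extends to a finite \'etale cover $\widehat X_U\to X_U$. The curve $C'$ is a connected component of the critical locus of $\widehat X_U\to U$, and the pullback of $V$ to $C'$ is constant. Hence the vanishing cycles of $\widehat X_U\to U$ have nonzero hypercohomology. By \eqref{eq:les}, the inclusion of a nearby fiber in $\widehat X_U$ is not a homology equivalence. Therefore the inclusion of a nearby fiber in $X_U$ is not a homotopy equivalence, and $f$ is not a homotopy fiber bundle.

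(ii) If the geometric generic fiber is ruled, we can choose $B'\to B$ as in Lemma~\ref{lem:blowup} such that the generic fiber of $X'$ is ruled over $\C(B')$. Theorem~\ref{thm:matsusaka}(i) for $\widetilde X\to B'$ shows that $M$ is ruled. This contradicts Corollary~\ref{cor:notruled}.

(iii) We compactify, so that $X$ and $B$ are smooth and projective. This does not change $f$ near $X_b$. If $\pm K_X$ is big on the generic fiber, then $D=\pm K_X+f^*A$ is big for some divisor $A$ on $B$. By Lemma~\ref{lem:normal}, $D\cdot C=0$.

Let $A'$ be very ample on $X$. A nonzero section of $kD$ vanishes along $C$ to order at most $ck$, where $c=D\cdot A'^3$. The bundles $\operatorname{Sym}^jN^\vee\otimes\mathcal{O}_C(kD)$ are semistable of degree zero, so each has at most as many independent sections as its rank. Filtering by the order of vanishing along $C$ gives
\[
h^0(X,kD)\leq\sum_{j=0}^{ck}\binom{j+2}{2}=O(k^3).
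\]
This contradicts the bigness of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A homotopy fiber bundle is a $\Z$-homology fiber bundle. If $f$ had a singular fiber, each of the three assumptions would contradict the corresponding part of Theorem~\ref{thm:precise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A holomorphic 1-form without zeros has a closed real part without zeros, and so $X$ fibers over the circle by Tischler's theorem \cite{Tis70}.

Conversely, suppose that $X$ fibers over the circle. We may assume that this fibration has connected fibers. The Albanese morphism $f\colon X\to E$ has connected fibers and induces an isomorphism on $H^1(-,\Z)$. So the infinite cyclic cover given by the fibration is $X\times_E\widetilde E$ for an infinite cyclic cover $\widetilde E\to E$, and it has finitely generated cohomology.

We now use the following result from \cite[\S3]{CKSW2}. Consider a proper map from a complex space to a Riemann surface with finite first Betti number. If the source has finitely generated integral cohomology, then the map is a $\Z$-homology fiber bundle outside a finite set. For $X\times_E\widetilde E\to\widetilde E$, the smallest such set is invariant under the deck transformations, and so it is empty. Thus $f$ is a $\Z$-homology fiber bundle.

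If $X$ is birational to $W\times E$ with $W$ smooth and projective, then $b_1(W)=0$. The projection to $E$ is then an Albanese morphism, so $f$ is birationally isotrivial with model $W$. In all three cases, Theorem~\ref{thm:precise} shows that $f$ has no singular fiber. The pullback of a nonzero holomorphic 1-form on $E$ therefore has no zeros.
\end{proof}

\begin{remark}
The case described in Theorem~\ref{thm:precise}(i) does occur. In \cite[\S2]{CKSW1} there is a birationally isotrivial $\Z$-homology fiber bundle of relative dimension three with $E_8$ singularities along an elliptic curve. So assumption (i) of Theorem~\ref{thm:main} would not suffice for $\Z$-homology fiber bundles.
\end{remark}

\end{document}
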